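\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newcommand{\col}{\mathop{\mathrm{col}}\nolimits}
\newcommand{\ON}{\mathrm{ON}}
\newcommand{\R}{\mathord{\mathbb R}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\W}{{\mathbb W}}
\newcommand{\rest}{\restriction}
\newcommand{\proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\proofend}{\hfill~$\square$}

\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{claim}[definition]{Claim}
\newenvironment{quoted}[1]{\par\medskip\noindent{\bf #1}\ \itshape}{\par\medskip}

\title{Proper forcing and $L(\R)$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of two theorems of Neeman and Zapletal. Under a
hypothesis at the level of $\omega$ Woodin cardinals, small proper forcing
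preserves the theory of $L(\R)$ with real and ordinal parameters, and it
puts no new ground model set of ordinals into $L(\R)$. Both theorems are
read off from one inner model over which every real of the extension is
generic. The proof covers reasonable forcing, and it does not need the
iteration strategy to be unique.
\end{abstract}

\section{Introduction}

Large cardinals protect the theory of $L(\R)$ with real parameters against
forcing. Ordinal parameters are more delicate. A collapse can change the
truth value of ``$\alpha$ is countable'', and by work of Shelah and Woodin
even a semiproper forcing can change which ordinal is the $\omega_2$ of
$L(\R)$. Neeman and Zapletal \cite{NZ} showed that proper forcing does
nothing of the kind.

Their result holds for the wider class of {\em reasonable} posets
\cite{FM}. A poset is reasonable if, for every set $Z\in V$, the family
$([Z]^{\leq\omega})^V$ remains stationary in each of its generic extensions.
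Throughout, $\kappa$ is an infinite cardinal and reals are subsets of
$\omega$.

\begin{theorem}[Embedding Theorem]
\label{embedding}
Assume $A_\kappa$, stated below. If $G$ is generic over $V$ for a proper,
or merely reasonable, poset $P$ with $|P|\leq\kappa$, then some elementary
embedding $j\colon L(\R^V)\to L(\R^{V[G]})$ fixes every ordinal.
\end{theorem}

The hypothesis is that of \cite{NZ}.

\medskip
\noindent
$(A_\kappa)$ \quad For some countable ordinal $\delta$ and some inner model
$M=L(V_\delta^M)$ of ZFC,
\begin{itemize}
\item $\delta$ is, in $M$, the supremum of $\omega$ Woodin cardinals; and
\item the good player has a winning strategy $\Sigma$ in the iteration game
\cite{MS} of length $\kappa^++1$ on $M$.
\end{itemize}
In \cite{NZ} it is also required that trees on $M$ have unique iterable
branches. We omit this requirement because we never use it.

The companion theorem of \cite{NZ} says that such forcing cannot code sets
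of ordinals into $L(\R)$.

\begin{theorem}[Anti-Coding Theorem]
\label{anti-coding}
Under the hypotheses of Theorem \ref{embedding}, $L(\R^V)$ and
$L(\R^{V[G]})$ contain the same sets of ordinals from $V$.
\end{theorem}

Neeman and Zapletal gave two proofs of these results, one with the
stationary tower \cite{NZ-stf} and one with iteration trees \cite{NZ}. They
also noted a third route to Theorem \ref{embedding}, which combines the
theorem of Foreman and Magidor \cite{FM} on homogeneously Suslin
prewellorderings with work of Woodin; see also
\cite[Theorem 10.63]{Woodin}. We use no stationary tower, no sharps and no
Suslin representations.

Our proof descends from the one in \cite{NZ}. From there we take the plan,
which goes back to Steel \cite{Steel}, of presenting the reals as a
symmetric collapse of a limit model. We also take from there the idea of
shrinking an iteration of size $\kappa$ by means of a countable
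substructure lying in $V$. Our criterion for recognizing a symmetric
collapse is Woodin's. Schindler \cite{Schindler} argued with a criterion of
this kind over $L$, to get the conclusions of both theorems from a
remarkable cardinal; see also \cite{BB}. Keeping a limit wellfounded by
mapping it into an iterate is a standard device \cite{MS,Steel-dm}.

There are three simplifications.
\begin{enumerate}
\item The proof in \cite{NZ} interleaves two constructions, for $\R^V$ and
for $\R^{V[G]}$. Each builds a generic for an infinite iteration of
extender algebras, using genericity theorems relativized to the earlier
stages. We make one construction, treat each real on its own, and iterate
no forcing infinitely often. This suffices because half of the criterion
passes up from $V$ to $V[G]$ and the other half passes down.
\item We take a hull of a single model, not of an iteration tree. The hull
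need not be an iterate of $M$, and so uniqueness of branches plays no role.
\item Theorem \ref{anti-coding} follows from the same model by
$\Sigma^1_1$ absoluteness. In \cite{NZ} it needs a second hypothesis
$B_\kappa$, derived from $A_\kappa$ with fine structure, and a new
construction dovetailed over infinitely many generic extensions.
\end{enumerate}

Section \ref{sec.embedding} proves Theorem \ref{embedding} and Section
\ref{sec.anti-coding} proves Theorem \ref{anti-coding}. Besides textbook
forcing and the copying of iteration trees, we use two classical black
boxes: the criterion just mentioned, and Woodin's theorem that a set in $V$
can be made generic over an iterate. Neither concerns $P$. For completeness
the Appendix gives their usual proofs.

\section{The Embedding Theorem}
\label{sec.embedding}

Fix $P$ and $G$, and fix $M,\delta,\Sigma$ witnessing $A_\kappa$. It is
enough to show that
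\begin{equation}
\label{goal}
L(\R^V)\models\phi[z,\vec\alpha]\iff L(\R^{V[G]})\models\phi[z,\vec\alpha]
\end{equation}
for all formulas $\phi$, reals $z\in V$ and ordinals $\vec\alpha$. Indeed,
let $F\colon\ON\times\R\to L(\R)$ be the usual definable surjection. By
(\ref{goal}), the map $F^V(\alpha,z)\mapsto F^{V[G]}(\alpha,z)$ is well
defined, is elementary, and fixes the ordinals.

\begin{definition}
\label{base}
Let $N$ and $W$ be inner models of ZFC, and let $\lambda$ be a limit of
inaccessible cardinals of $N$. A filter is {\em small} if it is generic
over $N$ for a poset in $V_\lambda^N$. The pair $(N,\lambda)$ is a
{\em base} for $W$ if
\begin{itemize}
\item[(a)] for each $\xi<\lambda$, $V_\xi^N$ belongs to $W$ and is
countable there; and
\item[(b)] each real of $W$ belongs to $N[k]$ for some small filter $k$.
\end{itemize}
\end{definition}

We do not assume $N\subseteq W$. Still, the filter in (b) can always be
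found in $W$. For suppose the real is $\sigma[k]$, where $k$ is generic for
$\B\in V_\lambda^N$ and $\sigma\in N$ is a nice name. By (a), the poset
$\B$, the name $\sigma$ and the family of dense subsets of $\B$ in $N$ are
coded by a real of $W$. So the existence of such a $k$ is a $\Sigma^1_1$
statement with parameters in $W$.

Let $\dot\R_{symm}$ be the $\col(\omega,<\!\lambda)$-name for the set of
reals added by proper initial segments of the generic. Write
$\phi^*[x,\vec\alpha]$ for the statement that $\col(\omega,<\!\lambda)$
forces $L(\dot\R_{symm})\models\phi[x,\vec\alpha]$. The first black box
comes from Solovay's analysis of the L\'evy collapse, in a form due to
Woodin (see \cite[\S3.1]{Larson}).

\begin{quoted}{Collapse Lemma.}
Let $(N,\lambda)$ be a base for $W$, let $k\in W$ be small, and let $x$ be
a real of $N[k]$. Then for all $\phi$ and all ordinals $\vec\alpha$,
$$L(\R^W)\models\phi[x,\vec\alpha]\iff N[k]\models\phi^*[x,\vec\alpha].$$
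\end{quoted}

Both of our theorems rest on the following.

\begin{lemma}
\label{common}
In some generic extension of $V[G]$ there is a pair $(N,\lambda)$ which is
a base for both $V$ and $V[G]$.
\end{lemma}

This gives (\ref{goal}) at once. Choose a small $k\in V$ with $z\in N[k]$.
By the Collapse Lemma, each side of (\ref{goal}) is equivalent to
$N[k]\models\phi^*[z,\vec\alpha]$.

Now (a) for $V$ implies (a) for $V[G]$, and (b) for $V[G]$ implies (b) for
$V$. So for Lemma \ref{common} we need only make each real of $V[G]$
generic, while keeping the levels of the model countable in $V$.

\medskip
Note that $V_\delta^M$ is countable, having size $\delta$ in $M$. In $M$
fix an increasing sequence $\langle\tau_n\mid n<\omega\rangle$ of
inaccessible cardinals, cofinal in $\delta$, with a Woodin cardinal in each
interval $(\tau_n,\tau_{n+1})$. Each model $Q$ in the construction comes
with an elementary embedding from $M$, and all our maps commute with these
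embeddings.\footnote{If $u\colon M\to Q$ is the embedding, then every
element of $Q$ will have the form $u(f)(a)$ with $f\in M$ and
$a\in V^Q_{u(\delta)}$. So the models and maps are uniformly coded by their
restrictions to these rank initial segments, and may be handled as sets.}
We use $\delta$ and $\tau_n$ also for their images in $Q$, and we write
$Q|n$ for $V^Q_{\tau_n}$.

Iteration trees are normal and have a last model unless we say otherwise.
A tree on $Q$ {\em lies in} $(\tau,\eta)$ if its extenders come from
$V_\eta^Q$ and its images, and have critical points above $\tau$. A
{\em stack} is a sequence of at most $\omega$ trees, each of length
$<\kappa^+$, played one after another from $M$ according to $\Sigma$, with
the $n$th tree lying in $(\tau_n,\tau_{n+1})$. As these intervals increase,
a stack is just one tree on $M$ cut into pieces. Hence $\Sigma$ provides a
$(\kappa^++1)$-strategy for the next tree after any finite stack, and every
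infinite stack in $V$ has a wellfounded direct limit.

\begin{lemma}
\label{step}
In $V$, let $R$ be the last model of a stack of $n$ trees, and let
$\pi\colon Q\to R$ be elementary, with $V_\delta^Q$ countable. Let $x$ be a
real of $V[G]$. Then in $V$ we can extend the stack by one tree, with
embedding $i\colon R\to R'$, and find elementary maps $e\colon Q\to Q'$ and
$\pi'\colon Q'\to R'$ with $\pi'\circ e=i\circ\pi$, so that
\begin{itemize}
\item[(i)] $V_\delta^{Q'}$ is countable in $V$;
\item[(ii)] $e$ fixes $Q|n$ and each of its elements; and
\item[(iii)] $x$ lies in a generic extension of $Q'$ by a poset in
$Q'|(n+1)$.
\end{itemize}
\end{lemma}

Let us first deduce Lemma \ref{common}. Force over $V[G]$ to list its reals
as $\langle x_n\mid n<\omega\rangle$. Start with $Q_0=R_0=M$ and
$\pi_0=\mathrm{id}$. At step $n$ apply Lemma \ref{step} to
$\pi_n\colon Q_n\to R_n$ and $x_n$, obtaining $Q_{n+1}$, $R_{n+1}$ and
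$\pi_{n+1}$. Let $N$ be the direct limit of the $Q_n$, and $R_\infty$ that
of the $R_n$. The maps $\pi_n$ induce an embedding of $N$ into $R_\infty$.

The infinite stack we have built need not be in $V$, but $R_\infty$ is
wellfounded all the same. Given an ordinal $\theta$, consider in $V$ the
pairs $(s,\gamma)$ with $s$ a finite stack and $\gamma<\theta$. Put
$(s',\gamma')$ below $(s,\gamma)$ if $s'$ properly extends $s$ and
$\gamma'<i_{s,s'}(\gamma)$, where $i_{s,s'}$ is the iteration map between
their last models. In $V$ this relation has no infinite descending
sequence, so it has a rank function. If $R_\infty$ were illfounded then,
for large $\theta$, the initial segments of our stack would yield a
descending sequence, which is impossible.

So we may take $N$ to be transitive. Let $\lambda$ be the image of $\delta$
in $N$; it is the supremum of the images of the $\tau_n$. By (ii), all maps
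from $Q_n$ onward fix $Q_n|n$ and its elements, and therefore
$$N|n=Q_n|n.$$
By (i) this set belongs to $V$ and is countable there, which gives (a) for
$V$. By (iii), $x_n$ lies in a generic extension of $Q_{n+1}$ by a poset in
$Q_{n+1}|(n+1)=N|(n+1)$. This level contains all the dense sets and nice
names for reals that either model has for the poset. So $x_n$ lies in the
extension of $N$ by the same filter, which gives (b) for $V[G]$.
\proofend(Lemma \ref{common})

\medskip
For Lemma \ref{step} we need the second black box (see
\cite[\S4]{Farah}).

\begin{quoted}{Theorem (Woodin's genericity iteration).}
Let $\eta>\tau$ be Woodin in an inner model $Q$, with $V_\eta^Q$ countable.
Suppose $Q$ has a $(\kappa^++1)$-strategy for trees lying in $(\tau,\eta)$,
and let $B\subseteq\kappa$. Then some such tree, of length $<\kappa^+$ and
following the strategy, has an embedding $j\colon Q\to Q^*$ with these
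properties: $\kappa\leq j(\eta)$, and $B\in Q^*[g]$ for some $g\in V$ which
is generic over $Q^*$ for a poset of size at most $j(\eta)$ in $Q^*$.
\end{quoted}

We also use the copying construction of \cite{MS}. If $\pi\colon Q\to R$ is
elementary, then a strategy for $R$ pulls back to a strategy for $Q$. Each
tree on $Q$ following the pullback has a copy on $R$, of the same length,
following the given strategy. If $j\colon Q\to Q^*$ and $i\colon R\to R'$
are the embeddings of the tree and of its copy, then there is an elementary
$\pi^*\colon Q^*\to R'$ with $\pi^*\circ j=i\circ\pi$. If the tree lies in
$(\tau,\eta)$, then its copy lies in $(\pi(\tau),\pi(\eta))$.

\medskip
\noindent{\bf Proof of Lemma \ref{step}.}\ \
We first make $x$ generic over an iterate $Q^*$ of $Q$, and then shrink
$Q^*$ to $Q'$:
$$
\begin{array}{ccccc}
R & \multicolumn{3}{c}{\xrightarrow{\hspace{1.2cm}i\hspace{1.2cm}}} & R'\\[3pt]
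{\scriptstyle\pi}\big\uparrow & & & & \big\uparrow{\scriptstyle\pi^*}\\[3pt]
Q & \xrightarrow{\ e\ } & Q' & \xrightarrow{\ c\ } & Q^*
\end{array}
$$

We may assume that the conditions of $P$ are ordinals below $\kappa$. In
$V$, let $B\subseteq\kappa$ code $P$ together with a nice name for $x$.
Apply Woodin's theorem to $B$, using the pullback strategy on $Q$, the
ordinal $\tau_n$, and a Woodin cardinal $\eta\in(\tau_n,\tau_{n+1})$ of
$Q$. This gives $j\colon Q\to Q^*$ and $g$. Extend the stack by the copied
tree, and let $i$ and $\pi^*$ be as above.

The filter $G$ is generic over $V$, hence over $Q^*[g]$, and
$x\in Q^*[g][G]$. Since $\kappa\leq j(\eta)$, the two-step iteration which
adds $k=g*G$ can be taken to be a poset $\B\in Q^*|(n+1)$. Fix
$\sigma\subseteq\omega\times\B$ in $Q^*$ with
$x=\{m\mid\exists b\in k\ (m,b)\in\sigma\}$.

The set $V_\delta^{Q^*}$ is in $V$, and $k\in V[G]$. As $P$ is reasonable,
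there is a set $X\in V$, countable in $V$, such that
$$j''V_\delta^Q\cup\{\B,\sigma\}\subseteq X
\qquad\text{and}\qquad
(X,\in,k\cap X)\prec(V_\delta^{Q^*},\in,k).$$
In $V$ define
$$\hat X=\{\,j(f)(a)\mid f\in Q\text{ a function, }
a\in X\cap\mathrm{dom}(j(f))\,\}.$$
This class contains $X$ and the range of $j$. Each $a\in X$ lies in
$j(Q|m)$ for some $m$, and $X$ is closed under pairing. So the usual
argument of \L o\'s, choosing witnesses in $Q$ by a function on $Q|m$,
shows that $\hat X\prec Q^*$. Moreover
$$\hat X\cap V_\delta^{Q^*}=X.$$
For if $j(f)(a)\in V_\delta^{Q^*}$, then the pair $(a,j(f)(a))$ lies in
some $Q^*|m$. Then $j(f)(a)=j(f\cap(Q|m))(a)$, and this is in $X$ because
$j(f\cap(Q|m))$ and $a$ are.

Let $c\colon Q'\to Q^*$ invert the transitive collapse of $\hat X$. Put
$e=c^{-1}\circ j$ and $\pi'=\pi^*\circ c$. These maps are in $V$, and
$\pi'\circ e=\pi^*\circ j=i\circ\pi$.

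Item (i) holds because $V_\delta^{Q'}$ is the collapse of $X$. For (ii),
the transitive set $(Q|n)\cup\{Q|n\}$ is fixed pointwise by $j$. It is
therefore contained in $X$, and so is fixed pointwise by the collapse. For
(iii), the elementarity of $X$ shows that $k\cap X$ is a filter on
$\B\cap X$, that it meets every dense subset of $\B$ belonging to $X$, and
that $x=\{m\mid\exists b\in k\cap X\ (m,b)\in\sigma\}$. So the collapse of
$k\cap X$ is generic over $Q'$ for $c^{-1}(\B)\in Q'|(n+1)$, and it
interprets $c^{-1}(\sigma)$ as $x$.
\proofend(Lemma \ref{step}, Theorem \ref{embedding})

\section{The Anti-Coding Theorem}
\label{sec.anti-coding}

Let $A\in V$ be a set of ordinals. If $A\in L(\R^V)$, then the embedding of
Theorem \ref{embedding} sends $A$ to itself, so $A\in L(\R^{V[G]})$. For
the converse, suppose that
$$A=\{\gamma\mid L(\R^{V[G]})\models\phi[x,\vec\alpha,\gamma]\}$$
for some real $x\in V[G]$ and ordinals $\vec\alpha$. Take $(N,\lambda)$
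from Lemma \ref{common}. Write $x=\sigma[k]$, where $k\in V[G]$ is generic
over $N$ for a poset $\B\in V_\lambda^N$ and $\sigma\in N$ is a nice name.
As in \cite{NZ}, we shall replace $k$ by a filter in $V$ that defines the
same set.

In this section ``generic'' means $\B$-generic over $N$. For generic $h$
put
$$A_h=\{\gamma\mid N[h]\models\phi^*[\sigma[h],\vec\alpha,\gamma]\}.$$
The Collapse Lemma for $V[G]$ gives $A_k=A$. The Collapse Lemma for $V$
gives
\begin{equation}
\label{inV}
A_h=\{\gamma\mid L(\R^V)\models\phi[\sigma[h],\vec\alpha,\gamma]\}
\qquad\text{for generic }h\in V.
\end{equation}
So it is enough to find a generic $h\in V$ with $A_h=A$.

Say that $b\in\B$ {\em decides} $\gamma$ if it decides
$\phi^*[\sigma,\vec\alpha,\gamma]$ over $N$. Every generic filter contains
such a condition, and all generic $h$ containing it agree on whether
$\gamma\in A_h$. Let $T$ be the set of those $b\in\B$ such that for every
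ordinal $\gamma$ there is a generic $h\in V$ with
$$b\in h\qquad\text{and}\qquad(\gamma\in A_h\iff\gamma\in A).$$
By (a) of Definition \ref{base}, $\B$, $\sigma$ and the family of dense
subsets of $\B$ in $N$ belong to $V$ and are countable there. Since also
$A\in V$, equation (\ref{inV}) shows that $T\in V$.

\begin{claim}
\label{claim}
$k\subseteq T$, and every generic $h\subseteq T$ satisfies $A_h=A$.
\end{claim}

\proof
Given $b\in k$ and $\gamma$, take $b'\leq b$ in $k$ deciding $\gamma$, and
take a generic $h\in V$ containing $b'$. Then $b\in h$, and $A_h$ agrees
with $A_k=A$ at $\gamma$. Thus $b\in T$.

Given a generic $h\subseteq T$ and $\gamma$, take $b\in h$ deciding
$\gamma$. Since $b\in T$, there is a generic $h'$ containing $b$ such that
$A_{h'}$ agrees with $A$ at $\gamma$. Since $b$ decides $\gamma$, so does
$A_h$.
\proofend(Claim \ref{claim})

\medskip
The existence of a generic $h\subseteq T$ is a $\Sigma^1_1$ statement about
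a real of $V$. It is true in $V[G]$, as $k$ witnesses, so it is true in
$V$. For such an $h\in V$, the Claim and (\ref{inV}) show that $A$ is
definable over $L(\R^V)$ from $\sigma[h]$ and $\vec\alpha$. Hence
$A\in L(\R^V)$.
\proofend(Theorem \ref{anti-coding})

\appendix
\section{Black Boxes}

The arguments in this Appendix are not new. The first is due to Solovay and
Woodin, and the second to Woodin.

\medskip
\noindent{\bf Proof of the Collapse Lemma.}\ \
If $l\in W$ is small, then by (a) each $V_\xi^{N[l]}$ with $\xi<\lambda$
belongs to $W$ and is countable there. So for any poset in
$V_\lambda^{N[l]}$, $W$ contains filters generic over $N[l]$ through any
given condition.

Let $\mathbb S$ be the set of all $g\in W$ that are
$\col(\omega,<\!\xi)$-generic over $N[k]$ for some $\xi<\lambda$, ordered
by reverse inclusion. Force with $\mathbb S$ over the universe containing
$N$ and $W$, and let $H$ be the union of the generic filter. We make two
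density arguments, starting from a condition $g$ which is generic for
$\col(\omega,<\!\xi)$.

Let $D\in N[k]$ be dense in $\col(\omega,<\!\lambda)$. Some $p\in D$ has
$p\rest\xi\in g$, and by the first paragraph $g$ extends to an element of
$\mathbb S$ containing $p$. Hence $H$ is $\col(\omega,<\!\lambda)$-generic
over $N[k]$.

Let $y$ be a real of $W$. Applying (b) to a real that codes $k$, $g$ and
$y$, we find a small $l\in W$ with $k,g,y\in N[l]$. By the intermediate
model theorem \cite[Lemma 15.43]{Jech}, $N[l]$ is a generic extension of
$N[k][g]$ by a poset $\mathbb Q$ of rank below $\lambda$. Take an infinite
cardinal $\mu<\lambda$ of $N[k][g]$ above $\xi$ and $|\mathbb Q|$. In
$N[k][g]$ the posets $\mathbb Q\times\col(\omega,\mu)$ and
$\prod_{\xi\leq\zeta\leq\mu}\col(\omega,\zeta)$, with finite support, have
size $\mu$ and make $\mu$ countable. They are therefore forcing equivalent
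\cite[Lemma 26.7]{Jech}. Choosing in $W$ a $\col(\omega,\mu)$-generic over
$N[l]$, we obtain $g'\supseteq g$ in $\mathbb S$ with $y\in N[k][g']$.
Hence $\R^W\subseteq\dot\R_{symm}[H]$.

The reverse inclusion holds by the first paragraph, since each proper
initial segment of $H$ is in $W$. Thus $\dot\R_{symm}[H]=\R^W$, and the
lemma follows from the homogeneity of $\col(\omega,<\!\lambda)$.
\proofend

\medskip
\noindent{\bf Proof of Woodin's theorem.}\ \
Work first in $Q$. Build formulas describing a subset $C$ of $\eta$ from
the atoms ``$\xi\in C$'', for $\xi<\eta$, by negations and by disjunctions
of length $<\eta$. Let $E\in V_\eta$ be an extender with critical point
$\mu$, length $\rho$ and ultrapower map $i_E$. Call $E$ {\em suitable} if
$\tau<\mu<\rho<i_E(\mu)$, $\rho$ is inaccessible, and $V_\rho$ is contained
in the ultrapower. Suitable extenders witness that $\eta$ is Woodin. For
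each suitable $E$, and each sequence
$\vec\varphi=\langle\varphi_\xi\mid\xi<\mu\rangle$ of formulas from $V_\mu$
with $i_E(\vec\varphi)_\mu\in V_\rho$, adopt the axiom
$$i_E(\vec\varphi)_\mu\ \rightarrow\ \bigvee_{\xi<\mu}\varphi_\xi.$$
Let $\W$ be the set of formulas which, after forcing with
$\col(\omega,\eta)$, hold of some $C$ satisfying all the axioms. Put
$\varphi\leq\psi$ if $\varphi\wedge\neg\psi\notin\W$. By $\Sigma^1_1$
absoluteness, $\W$ contains every formula that holds of such a $C$ in any
outer model.

The poset $\W$ has size $\eta$ and is $\eta$-c.c. Indeed, given conditions
$\langle\varphi_\xi\mid\xi<\eta\rangle$, Woodinness provides a suitable $E$
with $\vec\varphi\rest\mu\subseteq V_\mu$ and
$i_E(\vec\varphi\rest\mu)_\mu=\varphi_\mu\in V_\rho$. The corresponding
axiom makes $\varphi_\mu$ compatible with an earlier $\varphi_\xi$.

It follows that if $C\in V$ satisfies the axioms, then the filter $g$ of
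formulas true of $C$ is generic over $Q$, and $C\in Q[g]$. For if
$\mathcal A\in Q$ is a maximal antichain, then $\neg\bigvee\mathcal A$ is a
formula which is not in $\W$, and so $C$ satisfies $\bigvee\mathcal A$.

Now build a tree with models $Q_\alpha$ and maps $i_{\alpha,\beta}$,
following the strategy at limits. Begin by iterating $\kappa$ times a
normal measure on the least measurable cardinal above $\tau$. From then on
all critical points, and all images of $\eta$, are at least $\kappa$. At a
later stage $\alpha$, stop if $B$ satisfies the axioms of $Q_\alpha$; we
are then done. Otherwise let $E_\alpha$ be an extender of $Q_\alpha$ with
an axiom that $B$ violates, chosen with $(\rho,i_E(\mu))$ lexicographically
least. Apply it to the earliest possible model. The lengths increase: an
offending extender of a later model, no longer than $E_\alpha$, would be an
offending extender of $Q_\alpha$ with a smaller pair.

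Suppose that the process runs for $\kappa^+$ stages. The strategy provides
a cofinal branch $b$, which is club in $\kappa^+$. For each limit point
$\alpha>\kappa$ of $b$, let $\vec\varphi^{\,\alpha}$ be the sequence in a
violated axiom of the extender applied to $Q_\alpha$ along $b$. By the
agreement between the models, $\vec\varphi^{\,\alpha}\in Q_\alpha$. So it
has a preimage in an earlier model on $b$, and that model has at most
$\kappa$ sets of rank below its image of $\eta$. By Fodor's lemma there are
$\alpha<\alpha'$ with
$i_{\alpha,\alpha'}(\vec\varphi^{\,\alpha})=\vec\varphi^{\,\alpha'}$.

Let $E$ be the extender applied to $Q_\alpha$ along $b$, with critical
point $\mu$ and length $\rho$. The formula
$\psi=i_E(\vec\varphi^{\,\alpha})_\mu$ is true of $B$ and has rank below
$\rho$. Later critical points on $b$ are at least $\rho$, so $\psi$ is the
$\mu$th term of $\vec\varphi^{\,\alpha'}$. But all terms of
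$\vec\varphi^{\,\alpha'}$ are false of $B$. This contradiction shows that
the process stops before $\kappa^+$.
\proofend

\begin{thebibliography}{99}

\bibitem{BB} J.~Bagaria and R.~Bosch, Solovay models and forcing
extensions, {\em J. Symbolic Logic} 69 (2004), 742--766.

\bibitem{Farah} I.~Farah, The extender algebra and
$\Sigma^2_1$-absoluteness, in {\em The Cabal Seminar, Volume IV}, Cambridge
University Press; arXiv:1005.4193.

\bibitem{FM} M.~Foreman and M.~Magidor, Large cardinals and definable
counterexamples to the continuum hypothesis, {\em Ann. Pure Appl. Logic} 76
(1995), 47--97.

\bibitem{Jech} T.~Jech, {\em Set Theory}, third millennium edition,
Springer, 2003.

\bibitem{Larson} P.~Larson, {\em The Stationary Tower}, University Lecture
Series 32, Amer. Math. Soc., 2004.

\bibitem{MS} D.~A.~Martin and J.~R.~Steel, Iteration trees, {\em J. Amer.
Math. Soc.} 7 (1994), 1--73.

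\bibitem{NZ} I.~Neeman and J.~Zapletal, Proper forcing and $L(\R)$,
{\em J. Symbolic Logic} 66 (2001), 801--810; arXiv:math/0003027.

\bibitem{NZ-stf} I.~Neeman and J.~Zapletal, Proper forcings and
absoluteness in $L(\R)$, {\em Comment. Math. Univ. Carolin.} 39 (1998),
281--301.

\bibitem{Schindler} R.~Schindler, $L(\R)$ absoluteness under proper
forcings, arXiv:math/9909043.

\bibitem{Steel} J.~R.~Steel, Inner models with many Woodin cardinals,
{\em Ann. Pure Appl. Logic} 65 (1993), 185--209.

\bibitem{Steel-dm} J.~R.~Steel, A stationary-tower-free proof of the
derived model theorem, in {\em Advances in Logic}, Contemp. Math. 425,
Amer. Math. Soc., 2007.

\bibitem{Woodin} W.~H.~Woodin, {\em The Axiom of Determinacy, Forcing
Axioms, and the Nonstationary Ideal}, second edition, de Gruyter, 2010.

\end{thebibliography}

\end{document}
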